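\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bV}{\mathbb V}
\newcommand{\bH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sB}{\mathcal B}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
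\newcommand{\cN}{\mathsf N}
\newcommand{\fd}{\mathfrak d}
\newcommand{\pel}{\textsc{pel}}

\begin{document}

\title[Tate twists and Prym varieties]{Tate twists of Hodge structures arising from Prym varieties of type IV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a class of abelian varieties $A$ of type IV, we prove that all effective Tate twists of Hodge structures in the cohomology of powers of $A$ are geometric. The class contains simple abelian varieties of every signature $(p,q)$ with $q\ge2$ and $2\le p-q\le8$. For these signatures, abelian varieties do not suffice to realize the twists. We also prove the general Hodge conjecture for all powers of certain Prym varieties with $p-q=4$ and arbitrarily large dimension.
\end{abstract}

\maketitle

\section{Introduction}

A rational Hodge structure $V$ of weight $w$ is \emph{effective} if $V^{a,c}=0$ for $a<0$. It is \emph{geometric} if it embeds in $H^w(X,\bQ)$ for a smooth projective variety $X$. Grothendieck's general Hodge conjecture \cite{Gro} predicts that a Tate twist of a geometric Hodge structure is geometric as soon as it is effective. If this holds for all $V$ in the cohomology of $A$, with $X$ taken from a given class, one says that $A$ is \emph{dominated} by that class. The general Hodge conjecture for $A$ then follows from the usual one for the products $A\times X$.

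Let $A$ be an abelian variety of \pel-type and of type IV, with signature $(p,q)$ at every real place, $p\ge q$ (see \S\ref{groups}). Abdulali proved that the powers of $A$ are dominated by abelian varieties when $p=q$ \cite{Ab97}, when $A$ is of CM-type \cite{Ab05}, when $p-q=1$ (the main theorem of \cite{Ab12}), and when $q=1$ \cite{AbSU}. Vial's extension of this method \cite{Vial} concerns types I, II and III and some varieties of CM-type. Two recent preprints prove the Hodge conjecture for CM abelian varieties \cite{OA1} (see also \cite{Milne}), and the usual Hodge conjecture for powers of Jacobians of very general abelian covers \cite{OA2}.

The aim of this paper is to extend the theorem of \cite{Ab12} into the remaining range $q\ge2$, $p-q\ge2$. There, domination by abelian varieties is impossible (Proposition~\ref{negative}), so other varieties must be constructed. We construct them for Prym varieties of cyclic covers of curves of any genus; Theorem~\ref{main} is the precise statement. It applies to
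\begin{itemize}
\item covers of degree $6$ realizing every such signature with $p-q\le8$;
\item covers realizing every such signature with $p-q\le6$ and $q\ge3$, over every cyclotomic CM-field;
\item all ramification types of covers of degree $4$ with $p-q\le6$.
\end{itemize}
For the last two kinds of covers with $p-q\le4$, we also construct the algebraic cycles. This gives the general Hodge conjecture for all powers, unconditionally in degree $4$, and in general by \cite{OA1} (Theorem~\ref{ghc}).

The problem is to realize iterated half twists, in the sense of van Geemen \cite{vG}, of exterior powers of $H^1(A)$. Following Schoen \cite{Sch88,Sch89}, who treated the top exterior power, we use the Abel--Jacobi map to express them through hyperplane arrangements. We then reach variations of weight at most one, to which Riemann's theorem applies. Such variations attached to arrangements also appear in \cite{SXZ}. In the main step we first apply a convolution on $\Gm$ of the kind studied by Katz \cite{Katz}, and bound the Hodge numbers of the result by varying the exponents of the cover.

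The full prediction, for all members of all \pel-families of type IV, is not proved here. In the range above, our Prym varieties depend on fewer than $pq$ parameters, and we obtain no case with $p-q>8$.

\begin{notations}
Varieties are over $\bC$ and need not be connected. Hodge structures and their variations are polarizable, and variations contain a lattice. We write $D(A)$, $L(A)$, $G(A)$ and $G'(A)$ for the endomorphism algebra, the Lefschetz group, the Hodge group and its derived group. The fractional part of $x$ is $\langle x\rangle$. Cohomology with coefficients in a rank one local system of finite order is regarded as an eigenspace in the cohomology of a finite cover. We use Saito's mixed Hodge modules \cite{Saito}, in particular their weight estimates, vanishing cycles and decomposition theorem.
\end{notations}

\section{Hodge groups and Lefschetz groups}\label{groups}

A \emph{module} is a finite dimensional complex representation, of a single weight, of the Mumford--Tate group of the category of Hodge structures. The irreducible submodules of $V_\bC$ are the \emph{constituents} of $V$. If $V$ is irreducible, its constituents are conjugate under $\Aut(\bC)$, and $V$ embeds in a Hodge structure $H$ as soon as one of them embeds in $H_\bC$. We may therefore speak of geometric modules. For a module $U$ of weight $w$, put
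\[
\nu_U(\sigma)=\min\{\,a\mid (U^\sigma)^{a,w-a}\ne0\,\},\qquad \sigma\in\Aut(\bC).
\]
If $U$ is a constituent of an irreducible $V$, then $V(c)$ is effective if and only if $\nu_U\ge c$. A module of dimension one is a \emph{character}. It is determined by its weight and by $\nu$.

The \emph{Cartan product} of irreducible modules is the irreducible summand of their tensor product whose highest weight is the sum of theirs. It commutes with conjugation and contains the product of the lowest weight vectors. Choosing a Borel subgroup for which the Hodge cocharacter is dominant, we see that $\nu$ is additive on Cartan products.

An abelian variety $A$ is of \emph{\pel-type} if $G(A)$ and $L(A)^0$ have the same derived group. Suppose that this holds and that all simple factors of $A$ are of type IV. Then \cite{Murty}
\[
G'(A)_\bC=\prod_\alpha SL(Y_\alpha),
\]
and $H^1(A,\bC)$ is a sum of copies of the modules $Y_\alpha$ and $\overline Y_\alpha=Y_\alpha^\vee(-1)$. Let $p_\alpha,q_\alpha$ be the Hodge numbers of $Y_\alpha$. We say that a simple factor \emph{has signature} $(p,q)$, with $p\ge q$, if $\{p_\alpha,q_\alpha\}=\{p,q\}$ for all $\alpha$ belonging to it. Since $m=p_\alpha+q_\alpha$ is constant on a simple factor, the condition $|p_\alpha-q_\alpha|=1$ of \cite{Ab12} means that each factor has a signature with $p-q=1$.

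Let $Y$ be a constituent of $H^1$ of a simple factor of signature $(p,q)$. The conjugates of $Y$ correspond to the embeddings of the center of the endomorphism algebra. If $p>q$, those with $h^{1,0}=p$ form a CM-type. The associated CM abelian variety provides a character $\eta=\eta_Y$ of weight one such that $\eta^\sigma$ has type $(1,0)$ if $h^{1,0}(Y^\sigma)=p$, and type $(0,1)$ otherwise. Define
\[
M_k(Y)=\begin{cases}
\bigwedge^kY,&0\le k\le q,\\
\bigwedge^kY\otimes\eta^{q-k},&q<k<p,\\
\bigwedge^{m-k}\overline Y,&p\le k\le m.
\end{cases}
\]
Since $\nu_{\bigwedge^kY}(\sigma)=\max(0,k-h^{0,1}(Y^\sigma))$, we have
\begin{equation}\label{duality}
\nu_{M_k(Y)}=0,\qquad M_k(Y)\cong M_{m-k}(\overline Y).
\end{equation}
For the second formula, note that the two sides differ by a character and have the same weight and the same $\nu$. For $q\le k\le p$, the weight of $M_k(Y)$ is $q$. For $k\ge p$, we have $\bigwedge^kY\cong M_k(Y)\otimes\eta^{p-q}(p-k)$.

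\begin{lemma}\label{structure}
Let $A$ be of \pel-type, and suppose that each simple factor is of type \textup{IV} and has a signature. Let $B$ be of CM-type. Every constituent $U$ of $H^*(A^n\times B,\bQ)$ has the form $U'\otimes\chi$, where $U'$ is a Cartan product of modules $M_k(Y)$ and $\chi$ is a character with $\nu_\chi=\nu_U$. Moreover, $\chi$ is a product of characters $\eta_Y$, Tate characters and constituents of $H^1(B,\bQ)$.
\end{lemma}

\begin{proof}
Decompose the cohomology under the product of $\prod GL(Y_\alpha)$ and the torus $G(B)_\bC$. The irreducible summands remain irreducible under $G'(A)_\bC$. Each irreducible representation of $GL(Y_\alpha)$ is a Cartan product of exterior powers of $Y_\alpha$ and $Y_\alpha^\vee$. The formulas above now give $U\cong U'\otimes\chi$, and $\nu_{U'}=0$ by additivity.
\end{proof}

\section{Dominating Varieties}

The next statement is a form of Abdulali's semidomination argument \cite{Ab12,AbSU}.

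\begin{proposition}\label{criterion}
Let $A$ be as in Lemma~\ref{structure}. Suppose that, for each simple factor, the modules $M_k(Y)$ with $q<k<p$ occur in the cohomology of a smooth projective variety $X$. Then every $A^n\times B$ with $B$ of CM-type is dominated by the varieties $A^{n'}\times B'\times X^l$ with $B'$ of CM-type.
\end{proposition}

\begin{proof}
Let $V\subset H^*(A^n\times B,\bQ)$ be irreducible, with $V(c)$ effective. Write a constituent of $V$ as $U'\otimes\chi$. By the K\"unneth formula, $U'$ occurs in the cohomology of some $A^{n'}\times X^l$. Every effective Hodge structure of CM-type occurs in the cohomology of a CM abelian variety \cite[Theorem~3]{Ab05}. Since $\nu_\chi\ge c$, the character $\chi(c)$ occurs in the cohomology of some $B'$. Hence $V(c)$ occurs in that of the product.
\end{proof}

Abdulali proved an analogue of the following result for type III \cite[Theorem~5.5]{Ab02}.

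\begin{proposition}\label{negative}
A simple abelian variety $A$ of \pel-type and of type \textup{IV}, of signature $(p,q)$ with $q\ge2$ and $p-q\ge2$, is not dominated by abelian varieties.
\end{proposition}

\begin{proof}
Let $U\subset H^{2q+2}(A,\bC)$ be the Cartan product of $\bigwedge^{q+1}Y$ and $\bigwedge^{q+1}\overline Y$. Then $\nu_U=1$. Suppose that $U(1)$ occurs in $H^{2q}$ of an abelian variety. It then embeds in a tensor product of $2q$ constituents of the first cohomology.

Consider the component of the Hodge grading in the simple ideal $\mathfrak{sl}(Y)$ of the Mumford--Tate Lie algebra. On each of these constituents, its eigenvalues differ by at most one. On $\bigwedge^kY$ the extreme eigenvalues differ by $\min(k,m-k,q)$, and this difference is additive in the highest weight. As $q\ge2$, only the trivial representation of $\mathfrak{sl}(Y)$, the standard one and its dual can occur in the constituents.

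Take the diagonal matrix with $q+1$ entries $1$, with $q+1$ entries $-1$, and with zeros elsewhere. Its eigenvalues on the tensor product are at most $2q$. But it has the eigenvalue $2q+2$ on $U$, a contradiction.
\end{proof}

The next three lemmas will be used to construct $X$.

\begin{lemma}\label{levelone}
Let $\bV$ be a variation of weight $v$ on a smooth dense open subset of an irreducible quasi-projective variety $S$ of dimension $s$. Suppose that its Hodge types $(a,c)$ satisfy $a,c\ge j$ and $|a-c|\le1$. Then the twist by $j$ of $W_{s+v}IH^s(S,\bV)$ is geometric. The same holds for $\bV\otimes\lambda$, if $\lambda$ is a rank one local system of finite order.
\end{lemma}

\begin{proof}
Products with $\bP^1$ show that negative twists of geometric Hodge structures are geometric. We may thus increase $j$ until $\bV(j)$ has weight $e\in\{0,1\}$. Then $\bV(j)$ is a summand of $R^eh_*\bQ$, where $h$ is a finite \'etale cover or an abelian scheme \cite[4.4.3]{Del}. Extend $h$ to a morphism from a smooth projective $X$ to a compactification $\overline S$. By the decomposition theorem, $IH^s(\overline S,\bV(j))$ is a summand of $H^{s+e}(X,\bQ)$. It surjects onto the part of weight $s+e$ of $IH^s(S,\bV(j))$. For the last assertion, tensor $\bV$ with a rational local system of finite monodromy containing $\lambda$.
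\end{proof}

\begin{lemma}\label{specialization}
If the very general fiber of a variation $\bV$ on a smooth irreducible variety is geometric, then every fiber is geometric.
\end{lemma}

\begin{proof}
We may assume that the base is a curve. Let $w$ be the weight. Smooth projective varieties form countably many families. For each family, the embeddings of a fiber of $\bV$ into $H^w$ of a member are parametrized by countably many algebraic varieties \cite{CDK}. One of these dominates the base. After a finite base change, $\bV$ therefore embeds in $R^wh_*\bQ$ over a dense open set, where $h$ is projective with smooth total space.

At any point $s$, the fiber $\bV_s$ lies in the monodromy invariants of the limit mixed Hodge structure. By the local invariant cycle theorem, it is a subquotient of $\operatorname{Gr}^W_wH^w(h^{-1}(s),\bQ)$. The latter embeds in the cohomology of a resolution of $h^{-1}(s)$.
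\end{proof}

A rank one local system of finite order \emph{belongs to} a multivalued function such as $\prod x_i^{\alpha_i}$ if its flat line bundle is $\sO\cdot\prod x_i^{\alpha_i}$. We call $\alpha_i\in\bQ/\bZ$ its \emph{exponent} along $x_i=0$. Let $\gamma$ be the coordinate on $\Gm$, and let $\sK_\xi$ belong to $\gamma^\xi$.

\begin{lemma}\label{kummer}
Let $\bV$ be a variation on a dense open subset of $\Gm$, such that no nonzero local subsystem of $\bV_\bC$ extends to a local system on $\Gm$. Suppose that for all but finitely many $\xi\in\bQ/\bZ$, the Hodge types $(a,c)$ of $IH^1(\bP^1,\bV\otimes\sK_\xi)$ satisfy $a,c\ge j$. Then $\bV(j)$ is effective.
\end{lemma}

\begin{proof}
Let $v$ be the weight, and let $F^a$ be the last nonzero Hodge bundle. Let $\mathcal F$ be its extension to $\bP^1$ inside the Deligne extension with residues in $(-1,0]$. By \cite{Zucker},
\[
F^{a+1}IH^1(\bP^1,\bV)=H^0(\bP^1,\Omega^1\otimes\mathcal F).
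\]
The degree of $\mathcal F$ is the curvature integral of the Hodge metric on $F^a$, plus the negatives of the residue eigenvalues carried by $F^a$ at the punctures. All these terms are nonnegative, and the integral vanishes only if $F^a$ is a flat subbundle \cite{Peters}. Let $\kappa$ be the sum of the integral and the terms at the punctures in $\Gm$. If $\kappa=0$, then $F^a$ is a unitary local subsystem with trivial monodromy at those punctures. This is excluded, so $\kappa>0$.

Pullback by $\gamma\mapsto\gamma^l$ multiplies $\kappa$ by $l$. Riemann--Roch applied to the pullback gives
\[
\sum_{l\xi=0}\dim F^{a+1}IH^1(\bP^1,\bV\otimes\sK_\xi)\ge l\kappa-\operatorname{rank}F^a.
\]
The right side is unbounded, so the type $(a+1,v-a)$ occurs for infinitely many $\xi$. Hence $v-a\ge j$, and $v-a$ is the least Hodge index of $\bV$.
\end{proof}

\section{Prym Varieties of Type IV}

Let $C$ be a connected smooth projective curve of genus $g$. Let $\widetilde C\to C$ be a connected cyclic cover $z^N=\rho$ of degree $N\ge3$, branched at $t_1,\dots,t_r$, with $r\ge3$. Its \emph{exponents} are the nonzero classes $a_i=\operatorname{ord}_{t_i}\rho\in\bZ/N$. Put $C^\circ=C\setminus\{t_i\}$ and $E=\bQ(\mu_N)$.

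For $u\in(\bZ/N)^\times$, let $\bL_u$ belong to $\rho^{u/N}$, and put $Y_u=H^1(C^\circ,\bL_u)\subset H^1(\widetilde C,\bC)$. The \emph{Prym variety} $P$ is the isogeny factor of the Jacobian of $\widetilde C$ with $H^1(P,\bC)=\bigoplus_uY_u$. Let $\sL_u^{-1}$ be the eigensheaf of $z^u$ in the direct image of $\sO_{\widetilde C}$. Then
\[
\sL_u^N\cong\sO\Big(\sum_iN\langle ua_i/N\rangle t_i\Big),\qquad d_u:=\deg\sL_u=\sum_i\langle ua_i/N\rangle,
\]
\[
Y_u^{1,0}=H^0(K_C\otimes\sL_{-u}),\qquad h^{0,1}(Y_u)=g-1+d_u,\qquad m=2g-2+r.
\]
Whenever $\min(d_u,d_{-u})$ is independent of $u$, we define the signature of $P$, the characters $\eta_u$ and the modules $M_k(Y_u)$ as in \S\ref{groups}. For this, $P$ need not be of \pel-type.

Call two exponents \emph{opposite} if their sum is zero. Deleting an opposite pair lowers each $d_u$ by one.

\begin{definition}
The cover is \emph{short} if, after some opposite pairs have been deleted, $\min(d_u,d_{-u})$ is independent of $u$ and equals $1$ or $2$.

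The cover is \emph{dihedral} if $N$ is even and the following holds for some $a$ with $2a\ne0$ and some $b\ge0$. After some opposite pairs have been deleted, there remain $b$ exponents $a$, another $b$ exponents $N/2-a$, and one exponent $N/2$ if $b$ is odd.
\end{definition}

The second name comes from the dihedral entry of Schwarz's list, which is the case $b=2$. For the remaining exponents of a dihedral cover, $d_u=\lceil b/2\rceil$ if $\langle ua/N\rangle<1/2$, and $d_u=\lceil b/2\rceil+b$ otherwise. Thus $P$ has a signature, with $p-q=b$. Every cover of degree $4$ is dihedral, with $a=1$ or $a=3$.

\begin{proposition}\label{general}
Suppose that $P$ has signature $(p,q)$ with $p>q\ge1$, and that $(C,t_1,\dots,t_r)$ is very general. Then $G'(P)_\bC$ maps onto each $SL(Y_u)$. If also $g\ge1$ and the $a_i$ generate $\bZ/N$, then $P$ is simple and of \pel-type, with $D(P)=E$.
\end{proposition}

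\begin{proof}
At a very general point, the differential of the period map takes values in the Lie algebra $\mathfrak g$ of $G'(P)_\bC$. The Schiffer variation at $x\in C^\circ$ gives an element $\theta_x\in\mathfrak g$. It kills $Y_u^{0,1}$, and pairs $\omega\in Y_u^{1,0}$ with $\omega'\in Y_{-u}^{1,0}$ by $\omega(x)\omega'(x)$. For almost all $x$ it has rank one on $Y_u$. For any infinite set of points $x$, the common kernel of the $\theta_x$ and the span of their images both equal $Y_u^{0,1}$.

Suppose $Y_u=Y'\oplus Y''$ under $\mathfrak g$. One summand, say $Y''$, is killed by infinitely many $\theta_x$. Then $Y''\subset Y_u^{0,1}\subset Y'$, so $Y''=0$. An irreducible semisimple linear Lie algebra containing a nilpotent of rank one is special linear or symplectic \cite[Theorem~1.4]{Katz}. The symplectic case would force $p=q$. This proves the first assertion.

For the second, by Goursat's lemma it suffices to show that a $\mathfrak g$-isomorphism $Y_u\cong Y_{u'}$ forces $u=u'$. Dualizing if necessary, assume $d_{-u}>d_u$. The isomorphism matches the kernels of the $\theta_x$. It therefore identifies the maps to projective space given by $K_C\otimes\sL_{-u}$ and $K_C\otimes\sL_{-u'}$. These bundles have degree at least $2g$, hence no base points, so they are isomorphic. Since $g\ge1$ and the $t_i$ are very general, the formula for $\sL_u^N$ gives $ua_i=u'a_i$ for all $i$. Thus $u=u'$.
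\end{proof}

We need a standard computation for arrangements; compare \cite{Arapura}.

\begin{lemma}\label{arrangement}
Let $H$ be a union of hyperplanes in general position in $\bP^n$. Let $\bL$ have nonzero exponents $\alpha_i$ along them, and put $d=\sum\langle\alpha_i\rangle$. Then $H^*(\bP^n\setminus H,\bL)$ is concentrated in degree $n$, and has only Hodge types $(n-c,c)$ with $0\le c<d$.
\end{lemma}

\begin{proof}
The exponents are nonzero, so ordinary and compactly supported cohomology agree. The complement is affine, which gives concentration and purity. The part of type $(n-c,c)$ is $H^c(\Omega^{n-c}(\log H)(-d))$ \cite[\S3]{EV}. The residue filtration reduces its vanishing to that of the groups $H^c(\bP^{n-l},\Omega^{n-c-l}(-d))$. These vanish for $l<n-c$ by Bott's formula, and for $l=n-c$ when $d\le c$.
\end{proof}

We now prepare to show that $M_k(Y_u)$ is geometric for $q<k<p$. Put $j=k-q$.

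\subsection*{Reduction to very general covers}
Given an opposite pair, identify the two branch points, and identify the fibers above them equivariantly. The result is an admissible cover of a nodal curve of arithmetic genus $g+1$. It can be smoothed over a smooth base which dominates the moduli space of pointed curves \cite[\S3]{ACV}. Each vanishing cycle is fixed by a nontrivial subgroup of $\mu_N$, so it has no component in any $Y_u$. Thus the Prym varieties form an abelian scheme with special fiber $P$.

For a dihedral cover with $b$ odd, we also attach a projective line with exponents $(a,N/2-a,N/2)$ at the point of exponent $N/2$. The smoothing is dihedral, with $b+1$ in place of $b$. On the special fiber, $Y_u$ is replaced by $Y_u\oplus\eta_u$, and $M_k(Y_u)\subset M_k(Y_u\oplus\eta_u)$.

By Lemma~\ref{specialization}, we may therefore assume that there are no pairs to delete, that $b$ is even in the dihedral case, and that the cover is very general. We may also assume $q\ge1$, since otherwise $M_k(Y_u)$ is trivial. Then $\bigwedge^kY_u$ is irreducible by Proposition~\ref{general}. Fix $u$ with $d_u<d_{-u}$, and write $Y,\eta,d$ for $Y_u,\eta_u,d_u$.

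\subsection*{The Abel--Jacobi map}
The local system $\bL_u^{\boxtimes k}$ descends to a local system $\bL$ on $\Sym^kC^\circ$, whose cohomology is $\bigwedge^kY$. Put $n=k-g=d-1+j$. Over a small dense affine open set $T\subset\Pic^kC$, we identify $\Sym^kC$ with $T\times\bP^n$. The divisors containing $t_i$ form a hyperplane $x_i=0$. These hyperplanes are in general position, because a general line bundle remains general when fixed points are subtracted.

Let $S\subset T\times\bP^n$ be their complement, with fibers $S_\tau$. On $S$, the system $\bL$ belongs to $\prod x_i^{ua_i/N}$, up to a local system of finite order pulled back from $T$. Since $k<p$, the irreducible module $\bigwedge^kY$ contains nonzero holomorphic $k$-forms on $\widetilde C^k$. Their classes survive on every dense open set. Hence, however small $T$ is,
\begin{equation}\label{inject}
\textstyle\bigwedge^kY\hookrightarrow H^k(S,\bL).
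\end{equation}

\begin{proposition}\label{short}
For every short cover, all $M_k(Y_u)$ are geometric.
\end{proposition}

\begin{proof}
By Lemma~\ref{arrangement}, $H^k(S,\bL)=H^g(T,\bH_u)$, where $\bH_u$ has fibers $H^n(S_\tau,\bL)$. The $\bH_u$ are the eigenspaces of a rational variation $\bH$ with an action of $E$. Let $R$ be the Hodge structure of rank one over $E$ with eigenspaces $\eta_u^j$, and put $\bV=\Hom_E(R,\bH)$.

For each $u$ with $d_u=d$, the eigenspace $\bH_u\otimes\eta_u^{-j}$ has types $(d-1-c,c)$ with $0\le c\le d-1$. The other eigenspaces are their complex conjugates. Thus $\bV$ is effective of weight $d-1\le1$. By \eqref{inject}, $M_k(Y)$ occurs in $W_qH^g(T,\bV)$, and Lemma~\ref{levelone} applies.
\end{proof}

For a dihedral cover with $b=6$ we have $d=3$, and this argument only reaches weight two. We lower the weight once more by adding a factor $\Gm$ to the base.

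\begin{proposition}\label{dihedral}
For every dihedral cover with $p-q\le6$, all $M_k(Y_u)$ are geometric.
\end{proposition}

\begin{proof}
After the reduction, $b=2d$. Put $w=n+j=d-1+2j$ and $\xi_0=\langle ua/N\rangle<1/2$. Let $Q_+$ be the product of the $b$ forms $x_i$ of exponent $a$, and $Q_-$ the product of the other $b$ forms. Put $\psi=Q_+/Q_-$ and $\Gamma^\circ=\Gm\setminus\{1\}$, and define
\[
Z=S\times(\Gamma^\circ)^j,\qquad f\colon Z\to T\times\Gm,\quad(\tau,x,y)\mapsto\Big(\tau,\frac{\psi(x)}{y_1\cdots y_j}\Big).
\]
Let $\epsilon$ be the rational local system of rank one belonging to $\big(Q_-\prod_l(1-y_l)\big)^{1/2}$. Let $\sP$ be the zeroth perverse cohomology of $Rf_*\epsilon[g+w]$. It has weights at least $g+w$. The morphism $f$ and its target are affine. By Artin's vanishing theorem,
\begin{equation}\label{artin}
H^{g+w}(Z,\epsilon\otimes f^*\lambda)=H^0(T\times\Gm,\sP\otimes\lambda)
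\end{equation}
for every local system $\lambda$.

Define $\sP_\tau$ on $\Gm$ in the same way, from the fiber $Z_\tau$. Shrink $T$ so that the shifted restriction of $\sP$ to each fiber is $\sP_\tau$, compatibly with weights. We may also assume that the singular locus of $\sP$ is finite and \'etale over $T$.

\smallskip
\emph{Step 1: varying the exponent.} Let $\xi\in(0,1)$ be rational, $\xi\ne1/2$. On $Z_\tau$, the system $\epsilon\otimes f^*\sK_\xi$ belongs to
\[
Q_+^{\xi}\,Q_-^{1/2-\xi}\cdot\prod_{l=1}^jy_l^{-\xi}(1-y_l)^{1/2}.
\]
Suppose $\xi<1/2$. By Lemma~\ref{arrangement}, the factor $S_\tau$ contributes types $(n-c,c)$ with $0\le c\le d-1$. Each factor $\Gamma^\circ$ contributes a line of type $(0,1)$. The case $\xi>1/2$ is the complex conjugate of the case $1-\xi$. So in all cases
\begin{equation}\label{types}
H^0(\Gm,\sP_\tau\otimes\sK_\xi)=H^w(Z_\tau,\epsilon\otimes f^*\sK_\xi)
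\end{equation}
is pure of weight $w$, and both its Hodge indices are at least $j$. Its dimension is $e=(-1)^n\chi(S_\tau)$.

For $\xi=\xi_0$, the line contributed by $\Gamma^\circ$ is $\overline\eta$, as one sees by comparing the types of all conjugates. By \eqref{inject}, there is a $\lambda$ of finite order for which \eqref{artin} contains
\[
\textstyle\bigwedge^kY\otimes\overline\eta^{\,j}=M_k(Y)(-j).
\]

\smallskip
\emph{Step 2: for general $\tau$, the function $\psi$ has exactly $e$ critical points on $S_\tau$, all nondegenerate.} The form $d\log\psi$ has a nonzero residue along each hyperplane. As a section of the logarithmic cotangent bundle, it therefore has no zeros on the boundary. Its zero scheme is complete and affine, hence finite. Its length is the top Chern number, which is $e$.

It remains to see that this scheme is reduced. Let $\Omega$ be the space of logarithmic forms on $C$ with residue $1$ at the points belonging to $Q_+$, residue $-1$ at those belonging to $Q_-$, and no other poles. It is an affine space of dimension $g$. At a divisor $\fd\in S$, the cotangent space along the fiber is $H^0(K_C|_\fd)/H^0(K_C)$. By the residue theorem, $d\log\psi$ is, up to sign, the class of $\omega|_\fd$ for any $\omega\in\Omega$. The relative critical scheme is therefore open in
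\[
I=\{(\fd,\omega)\mid\omega|_\fd=0\}\subset\Sym^kC^\circ\times\Omega.
\]
The map $I\to\Omega$ is a base change of $\Sym^kC\times\Sym^{m-k}C\to\Sym^mC$, so it is finite and flat. It is generically \'etale, because a general $\omega$ has simple zeros. For $g\ge1$ this follows from Bertini's theorem. For $g=0$ it says that a general rational function has simple ramification. Thus $I$ is reduced, and so is its general fiber over $T$. We shrink $T$ accordingly.

\smallskip
\emph{Step 3: for each $c\in\Gm$, the vanishing cycles $\phi_c\sP_\tau$ form a direct sum of rational Hodge structures of rank one.} Extend $\epsilon$ by zero to $S_\tau\times\Gm^j$; this extension equals the derived direct image. Substitute $y_l=1-z_l^2$. The extended sheaf is then the part of the direct image of a local system which is anti-invariant under each reflection $z_l\mapsto-z_l$.

The critical points of $\psi(x)/\prod(1-z_l^2)$ are the points $(x,0)$ with $x$ critical for $\psi$. They are nondegenerate, and each reflection reverses their vanishing spheres. Each of these $e$ points is thus an isolated point of the support of the vanishing cycle sheaf, with stalk of rank one. It remains isolated on a relative compactification of $f$. Vanishing cycles commute with proper direct images, so the point contributes a direct summand of rank one to some $\phi_c\sP_\tau$. These summands exhaust the vanishing cycles, because by Step~1
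\[
\sum_c\dim\phi_c\sP_\tau=\chi(\Gm,\sP_\tau)=e.
\]

\smallskip
\emph{Step 4: conclusion.} The module $M_k(Y)(-j)$ is irreducible of weight $g+w$. It therefore occurs in $W_{g+w}H^0(T\times\Gm,IC(\bV)\otimes\lambda)$ for some simple summand $IC(\bV)$ of $W_{g+w}\sP$. There are three cases.

(i) The support of $\bV$ is finite over $T$. Then $\bV$ has weight $w$, and its stalks embed in the $\phi_c\sP_\tau$. By Step~3 it is of type $(w/2,w/2)$. Since $w/2\ge j$, Lemma~\ref{levelone} applies.

(ii) The support is $T\times\Gm$, and $\bV$ extends to a local system there. On each fiber $\Gm$, it has weight $w-1$ and finite monodromy, so $H^1(\Gm,\bV\otimes\lambda)$ has weight $w+1$. Hence $H^0(IC(\bV)\otimes\lambda)$ has weights greater than $g+w$, and this case does not arise.

(iii) The support is $T\times\Gm$, and $\bV$ does not extend. The loops around the punctures of a fiber $\Gm$, with their conjugates, generate a normal subgroup of the fundamental group. Its invariants form a subvariation of $\bV$, which must be zero. For almost all $\xi$, the functor $H^0(\Gm,-\otimes\sK_\xi)$ is exact on subquotients of $\sP_\tau$, and $IH^1(\bP^1,\bV_\tau\otimes\sK_\xi)$ embeds in \eqref{types}. By Lemma~\ref{kummer}, $\bV(j)$ is effective. Its weight is
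\[
w-1-2j=d-2\le1,
\]
so Lemma~\ref{levelone} applies again.
\end{proof}

An effective Hodge structure of weight at most one is geometric. Propositions \ref{criterion}, \ref{short} and \ref{dihedral} therefore give our main result.

\begin{theorem}\label{main}
Let $A$ be an abelian variety of \pel-type whose simple factors are of type \textup{IV}. Suppose that each simple factor has a signature $(p,q)$ and satisfies one of the following conditions:
\begin{enumerate}
\item $p-q\le1$ or $q\le1$;
\item it is isogenous to the Prym variety $P$ of a short cover, with $D(P)=\bQ(\mu_N)$;
\item it is isogenous to the Prym variety $P$ of a dihedral cover, with $D(P)=\bQ(\mu_N)$ and $p-q\le6$.
\end{enumerate}
Then there is a smooth projective variety $X$ such that every $A^n\times B$ with $B$ of CM-type is dominated by the varieties $A^{n'}\times B'\times X^l$ with $B'$ of CM-type. If $p-q\le1$ for every factor, $X$ may be taken to be a point.
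\end{theorem}

\begin{corollary}\label{examples}
Let $q\ge2$ and $2\le p-q\le8$. There are simple abelian varieties of \pel-type and signature $(p,q)$, with endomorphism algebra $\bQ(\sqrt{-3})$, which are not dominated by abelian varieties, although all their powers are dominated by smooth projective varieties. If $p-q\le\min(6,2q)$, there are such varieties with any prescribed cyclotomic CM-field as endomorphism algebra.
\end{corollary}

\begin{proof}
Take $N=6$, $g=q-1$ and $r=p-q+4$. Choose $r$ exponents in $\{1,2,3\}$ with sum $12$, at least one of them equal to $1$. The cover is short, of signature $(p,q)$. For the second assertion, write the field as $\bQ(\mu_N)$ with $N$ even. Take a dihedral cover with $a=1$, $b=p-q$ and $g=q+1-\lceil b/2\rceil\ge1$. In both cases, choose the cover very general and apply Propositions \ref{general} and \ref{negative} and Theorem~\ref{main}.
\end{proof}

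\section{The General Hodge Conjecture}

Let $\cN^cH^w(X)$ be the space of classes supported in codimension $c$. This filtration is compatible with exterior products and algebraic correspondences \cite{AK}. In a smooth projective family, a local subsystem which lies in $\cN^c$ on the very general fiber does so on every fiber. To see this, spread out the supports over a curve and take their closure.

\begin{lemma}\label{support}
Let a finite group act on a smooth quasi-projective variety $X$. Let $H$ be an isotypic component of $H^w(X,\bC)$ which is pure of weight $w$. Suppose that $H$ injects into $H^w(X^\circ,\bC)$ for a stable open set $X^\circ$, with image in $\cN^c$. Then $H\subset\cN^cH^w(X,\bC)$.
\end{lemma}

\begin{proof}
Choose a stable support $\Sigma\subset X^\circ$ of codimension $c$. By strictness, the image of $H$ comes from $W_wH^w_\Sigma(X^\circ)$. This space lifts to $H^w_{\overline\Sigma}(X)$, because $H^{w+1}_{\overline\Sigma\setminus\Sigma}(X)$ has weights greater than $w$. Project onto the isotypic component and use injectivity.
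\end{proof}

\begin{proposition}\label{cycles}
Let $P$ be the Prym variety of a dihedral cover with $p-q\le4$, and let $B$ be the CM abelian variety providing $\eta$. If $q<k\le m/2$ and $j=k-q$, then
\[
\textstyle\bigwedge^kY\otimes\overline\eta^{\,j}\subset\cN^jH^{k+j}(P^k\times B^j,\bC).
\]
\end{proposition}

\begin{proof}
Supports specialize, so we may make the same reduction as before. We keep the notation of the proof of Proposition~\ref{dihedral}. Let $H$ be the space \eqref{types} for $\xi=\xi_0$. We first claim that $H\subset\cN^j$.

If $b=2$, then $w=2$ and all conjugates of $H$ have type $(1,1)$. The claim follows from the Lefschetz $(1,1)$ theorem on a smooth compactification of the covering surface.

Let $b=4$, so that $j\le2$ and $w=2j+1$. Let $U\subset\Gm$ be a small dense open set. The kernel of the restriction of $H$ to $f^{-1}(U)$ comes from the largest punctual submodule of $\sP_\tau$. By Step~3, that submodule has only even weights, so the kernel is zero. By the argument of Step~4, the image of $H$ comes from $H^1(U,\bV\otimes\sK_{\xi_0})$, where $\bV\subset R^{2j}f_*\epsilon$ is a rational variation of type $(j,j)$.

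The stalk $\bV_\gamma$ lies in the lowest weight cohomology of the double cover
\[
Q_+=\gamma\,Q_-\,y_1\cdots y_j,\qquad z^2=Q_-\prod_l(1-y_l),
\]
which has dimension $2j$. Its elements lift to Hodge classes on a smooth compactification. These classes are algebraic if $j=1$. If $j=2$, factor $Q_\pm=Q_\pm'Q_\pm''$ into quadratic forms on $\bP^3$, and put
\[
t=y_1Q_-'/Q_+',\qquad v=z/(Q_-'-tQ_+').
\]
The equations become
\[
v^2(Q_-'-tQ_+')=Q_-''-(\gamma t)^{-1}Q_+''.
\]
This is a family of quadric surfaces over the $(t,v)$-plane. The fourfold is thus uniruled, and its Hodge classes are algebraic by Conte and Murre \cite{CM}.

Spread out the supports of these classes, shrinking $U$. We obtain a closed set $\Sigma\subset f^{-1}(U)$ of codimension $j$ such that $\bV$ maps to zero in the cohomology of the fibers of $f^{-1}(U)\setminus\Sigma$. As $U$ is an affine curve, the Leray spectral sequence gives a functorial map $H^1(U,R^{2j})\to H^{2j+1}$. Hence $H$ vanishes on $f^{-1}(U)\setminus\Sigma$. Lemma~\ref{support}, applied to the cyclic cover of $Z_\tau$, proves the claim.

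Now spread out these supports over $T$. The same argument, with the map $H^g(T,R^w)\to H^{g+w}$, shows that the image of $\bigwedge^kY\otimes\overline\eta^{\,j}$ in \eqref{artin} lies in $\cN^j$. Let $\Gamma$ be the smooth projective model of $z^N=y^{-a}(1-y)^{N/2}$. Then $\bigwedge^kY\otimes\overline\eta^{\,j}$ is an isotypic component of the cohomology of $\widetilde C^k\times\Gamma^j$, for the group $(\mu_N^k\rtimes\mathfrak S_k)\times\mu_N^j$. By \eqref{inject} and Lemma~\ref{support}, it lies in $\cN^j$. Products of divisorial correspondences carry it to $P^k\times B^j$.
\end{proof}

From now on, $\sB$ is one of two classes. If all covers considered have degree $4$, it may be the class of varieties isogenous to powers of the elliptic curve $E_4$ with CM by $\bQ(\sqrt{-1})$. In general, it is the class of all CM abelian varieties. In either case it contains the Jacobians of the Fermat curves of the degrees concerned.

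The next lemma uses Schoen's method \cite{Sch88,Sch89}. For very general covers, compare \cite{OA2}.

\begin{lemma}\label{usual}
Let $A$ be of \pel-type, with each simple factor isogenous to a Prym variety $P$ such that $D(P)=\bQ(\mu_N)$. If the Hodge conjecture holds for $\sB$, then it holds for all $A^n\times B$ with $B\in\sB$.
\end{lemma}

\begin{proof}
Say that a class on a smooth variety \emph{comes from $\sB$} if it is a complex linear combination of images of classes on members of $\sB$ under algebraic correspondences. This property is preserved by pullbacks, proper pushforwards and exterior products. Such a class on an open subset extends to such a class on the whole variety.

We claim that $\bigwedge^mY_u\subset H^m(P^m,\bC)$ comes from $\sB$. Consider $\Sym^mC^\circ\to\Pic^mC$, and put $\tau_0=K_C+\sum t_i$. For $\tau\ne\tau_0$, the evaluation map $H^0(\tau)\to\bC^r$ at the $t_i$ is surjective. The fiber over $\tau$ is then an affine bundle over a torus on which $\bL$ is nontrivial, so it has no cohomology with coefficients in $\bL$. Consequently the Gysin map from the fiber over $\tau_0$ surjects onto $\bigwedge^mY_u$.

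By the residue theorem, that fiber is an affine bundle over the subset $\{\sum x_i=0,\ \prod x_i\ne0\}$ of $\bP^{r-1}$. The exponents are nonzero, so its cohomology with coefficients in $\bL$ is an eigenspace in the cohomology of a Fermat hypersurface of degree $N$. This comes from $\sB$, by the inductive structure of Fermat varieties \cite{SK}. Pull back to $\widetilde C^m$, project onto $Y_u^{\otimes m}$ by means of $\mu_N^m$, and pass to $P^m$. This proves the claim.

By the first fundamental theorem for special linear groups, the $G'(A)$-invariants in $H^*(A^n\times B,\bC)$ are generated by $H^1(B,\bC)$, divisor classes and pullbacks of these determinants. So every Hodge class comes from $\sB$. By semisimplicity, it is a sum of images of Hodge classes on members of $\sB$, and these are algebraic.
\end{proof}

\begin{theorem}\label{ghc}
Let $A$ be an abelian variety of \pel-type. Suppose that each simple factor is isogenous to the Prym variety $P$ of a dihedral cover, with $D(P)=\bQ(\mu_N)$ and $p-q\le4$.
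\begin{enumerate}
\item If all the covers have degree $4$, the general Hodge conjecture holds for every $A^n\times E_4^l$.
\item For arbitrary degrees, the Hodge conjecture for CM abelian varieties, which is the main theorem of \cite{OA1}, implies the general Hodge conjecture for every $A^n\times B$ with $B$ of CM-type.
\end{enumerate}
\end{theorem}

\begin{proof}
The Hodge ring of a power of an elliptic curve is generated by divisors. In both cases, Lemma~\ref{usual} therefore gives the Hodge conjecture for all varieties $X=A^n\times B$ with $B\in\sB$.

Call a module $U$ of weight $w$ \emph{supported} if $U(-s)$ embeds in $\cN^sH^{w+2s}(X,\bC)$ for some such $X$ and some $s\ge0$. Conjugates, tensor products and submodules of supported modules are supported.

Every $M_k(Y)$ is supported. For $k\le q$ or $k\ge p$, take $s=0$. For $q<k\le m/2$, use Proposition~\ref{cycles}. For the remaining $k$, use \eqref{duality}. A character $\chi$ as in Lemma~\ref{structure} is supported if $\nu_\chi\ge0$. In case (1) it is a monomial in the two constituents of $H^1(E_4,\bQ)$, and in case (2) we use \cite[Theorem~3]{Ab05}.

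Let $V\subset H^w(X,\bQ)$ be irreducible, with $V(c)$ effective. By Lemma~\ref{structure}, the constituents of $V(c)$ are supported. Hence $V(c-s)$ embeds in $\cN^sH^{w-2c+2s}(X',\bQ)$ for some $X'$ of the same form as $X$. By the Hodge conjecture for $X'\times X$, an algebraic correspondence maps this copy onto $V$. It raises the degree by $2(c-s)$, so it maps $\cN^s$ into $\cN^c$. Thus $V\subset\cN^cH^w(X,\bQ)$.
\end{proof}

By Proposition~\ref{general}, part (1) applies to the Prym variety of a very general cover of degree $4$ of a curve of genus $g\ge1$, with eight exponents equal to $1$. This variety is simple, of dimension $2g+6$ and signature $(g+5,g+1)$.

\end{document}
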